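# Random Assignment on Conflict Graphs: The Clique Is the Worst Case

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study the allocation of channels with random qualities when only users that are adjacent in a conflict graph need different channels. On a complete graph this is the random assignment problem, whose normalized optimal cost tends to $\zeta(2)=\pi^2/6$. We prove that no other graph is asymptotically worse. If the maximum degree is $\Delta$ and each of the $N$ users has $\Delta+1$ channels with independent unit-mean exponential costs, then the cheapest proper coloring has expected cost at most $(\pi^2/6+o(1))N/(\Delta+1)$ as $\Delta\to\infty$. The constant is optimal, and the error is uniform in $N$, the graph and the channel lists. We also find the optimal constant for every larger number of channels, and extend the comparison with the clique to all log-concave rate distributions. The main step is a local auction whose number of rounds depends only on the desired accuracy. For every bounded exchangeable distribution of values, it achieves on any graph asymptotically as much per user as the optimal allocation achieves on the clique.

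**Index Terms**—Random assignment, graph coloring, spatial reuse, multi-user diversity, distributed auctions.

## I. Introduction

Large wireless networks reuse their spectrum. Two links may occupy the same channel unless they disturb each other, and the forbidden pairs form a conflict graph. A channel allocation is then a proper coloring. If every user has at most $\Delta$ neighbors, then $K=\Delta+1$ channels always suffice. Under fading, however, each user has its own good and bad channels, and the conflicts may push it away from the good ones. This paper determines how large that loss can be.

The answer is classical when $K$ users all conflict with one another. Let the costs be independent and exponential with mean $K$, so that an isolated user pays one unit on average for its best channel. If the users choose one after another, the average cost grows like $\ln K$ [1]. Walkup showed that the optimal average cost is bounded [2]. Mézard and Parisi predicted that it tends to $\pi^2/6$ [3], and Aldous proved this [4].

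These results rely on allocations being bipartite matchings, a structure that is lost on a general conflict graph. The optimum is no longer given by the assignment linear program. A user who wants a channel may have to displace many neighbors, and the network may be arbitrarily large compared with $K$. We ask for the largest possible optimal cost per user, over all conflict graphs, and show that it is still $\pi^2/6$.

The proof has two parts. First, a channel does not need a single auctioneer. If a user takes a channel whenever it outbids its own neighbors, the outcome is feasible on every graph. When users bid only on their few best channels, the bids that reach a user have essentially the same distribution in every network. It is therefore enough to analyze the auction on the clique, where duality is available.

Second, the few users that the auction leaves out can be inserted cheaply, even when there is no spare channel. Each unserved user guarantees an additional unused channel to each of its neighbors. Trading the cost of displacing a neighbor against the number of channels to which it can escape makes the total cost of insertion vanish with the fraction of unserved users.

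### A. Contributions of this paper

*1) The optimal constant for colorings with random costs:* For the clique, the exact expected cost was conjectured in [5] and proved in [6], [7]. For general graphs, the closest results concern palette sparsification. Assadi, Chen and Khanna [8] showed that $O(\log N)$ random colors per vertex, out of $\Delta+1$, contain a proper coloring with high probability. Kahn and Kenney [9], [10] sharpened this to $(1+o(1))\ln N$, also for arbitrary lists of size $\Delta+1$. In our terms, these results control the least fortunate user, and so they grow with $N$.

For the average user, the theorem of Frankston, Kahn, Narayanan and Park [11] converts an $O(1/\Delta)$-spread distribution on colorings into a bounded cost. As we recall, such a distribution was constructed by Kenney for a common palette. That route gives an unspecified constant, and we know of no earlier determination of the correct one. We obtain it for arbitrary lists and for every ratio $\rho=(\Delta+1)/K\le1$. It equals $\sum_{i\ge1}\rho^{i-1}/i^2$.

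*2) A distribution-free comparison, attained by a local auction:* Bistritz and Leshem [12] showed that, with as many channels as users, restricting each user to its $M=O(\log K)$ best channels yields equilibria whose sum-rate is optimal to first order. We use this restriction, and their union bound showing that no large set of users avoids a large set of channels (Lemma IV.2). Our guarantees allow any number of users and hold on the finer scale of the fluctuations of the best channel. For Rayleigh fading, the rate per user is at least that of the optimal clique allocation minus $o(1/\ln K)$.

On the clique, our auction is the max-product algorithm for matchings [13], a relative of Bertsekas' auction [14]. Its analysis on a random tree goes back to [4], [15], [16], and dual variables that average the two best offers appear in the bargaining dynamics of [17]. Selecting local maxima is the idea behind the Caro–Wei bound [18]. Completing an almost perfect matching with a small independent copy of the costs is also a known strategy [16], [19], [20]. What is new here is the transfer of the auction to arbitrary conflict graphs, and a completion procedure that works in all of them with only $\Delta+1$ channels.

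### B. Outline

Section II defines the model and the algorithm. Section III shows that the auction is feasible and that it looks the same to a user in every network. Section IV proves the comparison with the clique when users may remain unserved (Theorem IV.1). Section V proves it when all users must be served (Theorem V.1) and derives the constant $\pi^2/6$. Section VI concludes. The longer proofs are in the appendices.

## II. System Model

**Definition II.1.** Let $\Delta,K\ge1$. A *$(\Delta,K)$-network* $G$ is a finite simple graph of maximum degree at most $\Delta$ on $N$ users, in which each user $n$ has a list $\mathcal K_n$ of exactly $K$ channels. An *allocation* $\mathbf a$ gives some of the users a channel $a_n\in\mathcal K_n$, so that adjacent users never have the same channel. These users are *served*. The allocation is *complete* if all users are served.

We write $D=\Delta+1$. The *clique network* $Q$ consists of $D$ mutually adjacent users with the same list of $K$ channels. It is itself a $(\Delta,K)$-network.

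### A. Channel Assumptions

When users may remain unserved, we describe channels by bounded values.

**Definition II.2 (Exchangeable Values).** The vectors $(v_{n,k})_{k\in\mathcal K_n}$ are independent across users. They have a common law on $[0,1]^K$ that is invariant under permutations of the coordinates.

The law may depend on $K$ and $\Delta$. Each user ranks its channels by value and breaks ties uniformly at random. The ranking is then uniform and independent of the user's sorted values. We denote the set of the $M$ best channels of user $n$ by $\mathcal M_n$.

When all users must be served, we describe channels by costs, which may be unbounded.

**Definition II.3 (Admissible Costs).** A function $g:(0,\infty)\to\mathbb R$ is *admissible* if it is concave and nondecreasing, $g(1)=0$, and its right derivative satisfies $xg'(x)\le1$ for $x\le1$. The cost of channel $k$ for user $n$ is $g(X_{n,k})$, where the $X_{n,k}$ are independent and exponential with mean $K$.

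The choice $g(x)=x-1$ gives exponential costs. Appendix C shows that every rate distribution with a log-concave density fits this definition after an affine change of scale.

### B. Performance

**Definition II.4.** Let $W(\mathbf a)=\sum_{n\text{ served}}v_{n,a_n}$. The optimal value and the optimal cost per user are

$$
w(G)=\frac1N\,\mathbb E\max_{\mathbf a}W(\mathbf a),\qquad
c_g(G)=\frac1N\,\mathbb E\min_{\mathbf a\text{ complete}}\sum_n g(X_{n,a_n}),
$$

where the second quantity is defined for $K\ge D$.

We always compare $G$ with $Q$ under the same law. The comparison is achieved by the following algorithm.

---

**Algorithm 1** Local Auction

**Parameters:** $0<\varepsilon<1$, $\;M=\lceil3/\varepsilon^4\rceil$, $\;T=\lceil9M/\varepsilon^2\rceil$. We assume $K\ge2M$.

1. **Padding.** For each user $n$ and each $k\in\mathcal K_n$, attach virtual neighbors to $n$ until exactly $\Delta$ of its neighbors have $k$ in their lists. Each virtual user has a list consisting of $k$ and $K-1$ entirely new channels, and draws independent values from the common law. Repeat this for the new users, creating $T$ generations in total.

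2. **Initialization.** Each user $n$ keeps only the channels in $\mathcal M_n$. For these it sets $p^0_{n,k}=0$ and $u_{n,k}=v_{n,k}+\xi_{n,k}$, where the $\xi_{n,k}$ are independent and uniform on $[0,\varepsilon]$.

3. **Bidding.** For $t=0,\dots,T-1$, each user $n$ computes, for each $k\in\mathcal M_n$, an outside option, a bid and a new price:
$$
o^t_{n,k}=\max\Big\{0,\max_{l\in\mathcal M_n\setminus\{k\}}\big(u_{n,l}-p^t_{n,l}\big)\Big\},\qquad b^t_{n,k}=u_{n,k}-o^t_{n,k},\tag{1}
$$
$$
p^{t+1}_{n,k}=\max\big(\{0\}\cup\{b^t_{m,k}: m\text{ adjacent to }n,\ k\in\mathcal M_m\}\big).\tag{2}
$$

4. **Decision.** A common round $t$ is drawn uniformly from $\{0,\dots,T-1\}$. User $n$ *wins* channel $k$ if $b^t_{n,k}>p^{t+1}_{n,k}$. The virtual users are then discarded.

---

Each real user can simulate its own virtual users, so the algorithm needs only $T$ rounds of communication between neighbors. No padding takes place in $Q$.

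## III. Local Auctions on Conflict Graphs

### A. Monotonicity and Feasibility

**Proposition III.1.** The prices satisfy $0=p^0_{n,k}\le p^1_{n,k}\le\dots\le p^T_{n,k}\le2$, and the output of Algorithm 1 is an allocation.

*Proof:* By (1), raising prices can only lower outside options and hence raise bids. By (2), this can only raise the next prices. Since $p^1\ge0=p^0$, monotonicity follows by induction. Bids are at most $u_{n,k}\le2$, so prices are at most 2.

If adjacent users $n$ and $m$ both won $k$, we would have $b^t_{n,k}>p^{t+1}_{n,k}\ge b^t_{m,k}$ and, symmetrically, $b^t_{m,k}>b^t_{n,k}$. Finally, if $n$ wins $k$ then $b^t_{n,k}>p^t_{n,k}$, that is, $u_{n,k}-p^t_{n,k}>o^t_{n,k}$. Thus $k$ is the unique maximizer of $u_{n,l}-p^t_{n,l}$, and $n$ wins no other channel. ∎

### B. The Bidding Tree of a User

A user's bid for channel $k$ depends only on the prices of its other channels. Unfolding this dependence gives a tree.

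**Definition III.2.** The *bidding tree* of a real user $n$ has depth $T$, and its nodes are copies of users of the padded network. Each node has $M$ *slots*, one for each of its best channels in order of rank, marked with the corresponding values $u$. The root is $n$, and all of its slots are *open*.

For a node $m$ of depth less than $T$, an open slot with channel $k$ has one child for each neighbor $m'$ of $m$ with $k\in\mathcal M_{m'}$. In this child the slot of $k$ is *closed* and the other slots are open. Once the tree is built, the names of users and channels are erased.

By (1) and (2), the prices $p^t$ of the open slots at depth $i$ are determined by the tree for $t\le T-i$. In particular, the tree determines all the bids and prices of the root.

**Definition III.3.** The *ideal tree* $\mathcal T$ has the same form and is generated by independent choices. Each open slot at depth less than $T$ has $\mathrm{Bin}(\Delta,M/K)$ children. The closed slot of each child is uniform among its $M$ slots. The marks of each node are a fresh copy of the $M$ perturbed values of a user.

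The law of $\mathcal T$ does not depend on the graph or on the lists.

**Lemma III.4.** There is a constant $C_\varepsilon$, depending only on $\varepsilon$, with the following property. If $D\le K/\varepsilon$, then for every real user of every $(\Delta,K)$-network, the total variation distance between its bidding tree and $\mathcal T$ is at most $C_\varepsilon K^{-1/3}$.

*Proof:* See Appendix A. ∎

## IV. Every Conflict Graph Is Asymptotically as Good as the Clique

**Theorem IV.1 (Main Theorem for Values).** For each $0<\varepsilon<1$ there is a $K_0$ such that the following holds for all $K\ge K_0$ and all $\Delta$. In every $(\Delta,K)$-network $G$ with exchangeable values, the output $\mathbf a$ of Algorithm 1 satisfies

$$
w(G)\ge\frac1N\,\mathbb E\,W(\mathbf a)\ge w(Q)-5\varepsilon .
$$

To prove this, we attach two quantities to each user. Let $Z_n=u_{n,k}$ if $n$ wins $k$, and $Z_n=0$ if it wins nothing. In the decision round $t$, call a pair $(n,k)$ with $k\in\mathcal M_n$ *undecided* if

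$$
p^t_{n,k}\le b^t_{n,k}\le p^{t+1}_{n,k},
$$

and define

$$
\Gamma_n=\sum_{k\in\mathcal M_n}\left(\frac{p^{t+1}_{n,k}-p^t_{n,k}}2+4\cdot\mathbf 1\{(n,k)\text{ is undecided}\}\right).\tag{3}
$$

Both $Z_n\in[0,2]$ and $\Gamma_n\in[0,5M]$ are functions of $t$ and the bidding tree of $n$. Let $Z$ and $\Gamma$ be the same functions evaluated on $\mathcal T$.

*Proof of Theorem IV.1:* If $D>K/\varepsilon$, then $w(Q)\le K/D<\varepsilon$ and there is nothing to prove. Otherwise, put $\kappa=C_\varepsilon K^{-1/3}$. Let $W_M$ be the largest value of an allocation in $Q$ in which each served user $n$ has a channel from $\mathcal M_n$. Then

$$
\begin{aligned}
w(Q)-2\varepsilon
&\overset{(a)}{\le}\frac{\mathbb E W_M}{D}
\overset{(b)}{\le}\frac1D\sum_{n\in Q}\mathbb E(Z_n+\Gamma_n)\\
&\overset{(c)}{\le}\mathbb EZ+\mathbb E\Gamma+(2+5M)\kappa
\overset{(d)}{\le}\mathbb EZ+\varepsilon+(2+5M)\kappa ,
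\end{aligned}
$$

where (a) is Lemma IV.2, (b) is Lemma IV.3, (c) is Lemma III.4 applied to $Q$, and (d) is Lemma IV.4.

In $G$, user $n$ contributes at least $Z_n-\varepsilon$ to $W(\mathbf a)$. Lemma III.4 applied to $G$ therefore gives

$$
\frac1N\mathbb E\,W(\mathbf a)\ge\mathbb EZ-2\kappa-\varepsilon\ge w(Q)-4\varepsilon-(4+5M)\kappa .
$$

The last term is at most $\varepsilon$ once $K$ is large in terms of $\varepsilon$. ∎

The next two subsections supply the three lemmas.

### A. The $M$ Best Channels Suffice in the Clique

**Lemma IV.2.** If $D\le K/\varepsilon$, then $\mathbb EW_M/D\ge w(Q)-2\varepsilon$.

*Proof:* Suppose first that $D<\varepsilon K$. Give each user its best channel, unless another user has the same best channel. Conditionally on the values of a user, this fails with probability at most $\Delta/K<\varepsilon$. Since $w(Q)$ is at most the expected value of a user's best channel, the claim follows.

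Now let $D\ge\varepsilon K$ and $r=\lceil\varepsilon D\rceil$. A *hole* consists of $r$ users and $r$ channels such that none of these channels is among the $M$ best of any of these users. One user avoids $r$ given channels with probability at most $(1-r/K)^M$. Taking a union bound as in [12],

$$
\Pr(\text{a hole exists})\le2^{D+K}e^{-Mr^2/K}\le e^{2D/\varepsilon-M\varepsilon^3D}\le e^{-D/\varepsilon}\le\varepsilon .
$$

Assume that there is no hole, and take an optimal allocation in $Q$. Let $\mathcal L$ be the set of served users with $a_n\notin\mathcal M_n$, and let $\mathcal C$ be the set of their channels. Since $Q$ is a clique, $|\mathcal L|=|\mathcal C|$.

Reassign these channels by a maximal matching between $\mathcal L$ and $\mathcal C$ that uses only pairs $(n,k)$ with $k\in\mathcal M_n$. No matched user loses value. By maximality, there is no such pair between the unmatched users and the equally many unmatched channels. Hence at most $r-1<\varepsilon D$ users are unmatched, and the loss is at most $\varepsilon D$. When a hole exists the loss is at most $D$, so the expected loss is at most $2\varepsilon D$. ∎

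### B. The Auction Certifies Its Own Near-Optimality in the Clique

**Lemma IV.3.** In $Q$, every realization satisfies $W_M\le\sum_n(Z_n+\Gamma_n)$.

*Proof:* Write $o,b,p,p'$ for $o^t,b^t,p^t,p^{t+1}$.

For each user $n$, list the numbers $u_{n,k}-p_{n,k}$ for $k\in\mathcal M_n$, together with two zeros. Let $y_n\in[0,2]$ be the average of the two largest entries. After the entry of $k$ is deleted, the largest remaining entry is $o_{n,k}$. Hence

$$
y_n\ge\tfrac12\left(u_{n,k}-p_{n,k}+o_{n,k}\right),\quad\text{with equality if }b_{n,k}\ge p_{n,k}.\tag{4}
$$

For each channel $k$, list all the bids for $k$, together with two zeros. Let $z_k\in[0,2]$ be the average of the two largest entries. All users are adjacent, so after the bid of $n$ is deleted, the largest remaining entry is $p'_{n,k}$. Hence

$$
z_k\ge\tfrac12\left(b_{n,k}+p'_{n,k}\right),\quad\text{with equality if }b_{n,k}\ge p'_{n,k}.\tag{5}
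$$

Adding (4) and (5) and using $o_{n,k}+b_{n,k}=u_{n,k}$, we obtain for all $k\in\mathcal M_n$

$$
y_n+z_k\ge u_{n,k}+\tfrac12\left(p'_{n,k}-p_{n,k}\right)\ge v_{n,k}.\tag{6}
$$

An allocation in $Q$ uses each user and each channel at most once, so $W_M\le\sum_ny_n+\sum_kz_k$. The positive terms of this sum are of three kinds.

- If $n$ wins $k$, then (4) and (5) are equalities, so $y_n+z_k=Z_n+\frac12(p'_{n,k}-p_{n,k})$.
- If $n$ wins nothing and $y_n>0$, the largest entry of its list belongs to some channel $k$, and so $b_{n,k}\ge p_{n,k}$. Since $n$ does not win $k$, the pair $(n,k)$ is undecided.
- If nobody wins $k$ and $z_k>0$, a highest bidder $n$ has $b_{n,k}\ge p'_{n,k}$. Since it does not win, equality holds and $(n,k)$ is undecided.

An undecided pair accounts for at most one term of the second kind and one of the third, each at most 2. This gives the bound with $\Gamma_n$ as in (3). ∎

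**Lemma IV.4.** On the ideal tree, $\mathbb E\Gamma\le\varepsilon$.

*Proof:* Fix a slot of the root. The monotonicity argument of Proposition III.1 applies to $\mathcal T$, so the $T$ price increments of this slot are nonnegative and sum to at most 2. Since $t$ is uniform, $\mathbb E(p^{t+1}-p^t)\le2/T$.

Condition on everything except the perturbation $\xi$ of this slot. The prices of the root depend only on its descendants, and the outside option of the slot does not involve $\xi$. Thus $p^t$ and $p^{t+1}$ are fixed, while the bid is uniform on an interval of length $\varepsilon$. The slot is therefore undecided with conditional probability at most $(p^{t+1}-p^t)/\varepsilon$. Summing over the slots,

$$
\mathbb E\Gamma\le M\left(\frac12+\frac4\varepsilon\right)\frac2T\le\frac{9M}{\varepsilon T}\le\varepsilon .\qquad∎
$$

## V. Serving Every User Is Asymptotically Free

Theorem IV.1 allows a small fraction of the users to remain unserved. Serving them greedily can be expensive. In a clique with $K=D$ and $g(x)=x-1$, the last $\delta K$ users of a greedy order add about $\ln(\delta K)$ to the average cost. Letting each of them displace one neighbor avoids this loss.

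**Theorem V.1 (Main Theorem for Costs).** For each $\varepsilon>0$ there is a $K_1$ such that

$$
c_g(G)\le c_g(Q)+\varepsilon
$$

for all $K\ge K_1$, all $\Delta\le K-1$, every $(\Delta,K)$-network $G$ and every admissible $g$.

We first derive its consequences and then prove it.

### A. The Optimal Constant

We use the following exact result.

**Theorem V.2 ([6], [7]).** Consider a $D\times K$ matrix of independent unit-mean exponential variables, with $D\le K$. The minimum total cost of assigning the rows to distinct columns has expectation

$$
\sum_{i,j\ge0,\ i+j<D}\frac1{(D-i)(K-j)}.\tag{7}
$$

For $D=K$ this equals $\sum_{i=1}^K1/i^2$.

**Corollary V.3.** Let $C^*(G)$ be the minimum total cost of a complete allocation under independent unit-mean exponential costs. If $K\to\infty$ with $\Delta+1\le K$ and $(\Delta+1)/K\to\rho\in(0,1]$, then

$$
\sup_G\ \frac KN\,\mathbb E\,C^*(G)\ \longrightarrow\ \sum_{i\ge1}\frac{\rho^{\,i-1}}{i^2},
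$$

where the supremum is over all $(\Delta,K)$-networks of all sizes. For $K=\Delta+1$ the limit is $\pi^2/6$.

*Proof:* Apply Theorem V.1 with $g(x)=x-1$. Since $Q$ is one of the networks, the supremum differs by $o(1)$ from its value at $Q$. Writing $H_j$ for the harmonic numbers, (7) shows that this value is

$$
\frac1D\sum_{j=0}^{D-1}\frac{H_D-H_j}{1-j/K}\ \longrightarrow\ \int_0^1\frac{-\ln z}{1-\rho z}\,dz=\sum_{i\ge1}\frac{\rho^{\,i-1}}{i^2}.
$$

To justify the limit, note that the term $j=0$ contributes $H_D/D\to0$. The other summands are at most the decreasing integrable function $-\ln z/(1-z)$ evaluated at $z=j/D$, so dominated convergence applies. ∎

**Corollary V.4.** Let the rates of all user-channel pairs be i.i.d. with a log-concave density $f$ and distribution function $F$. Let $\sigma_K$ be the value of $(1-F)/f$ at $F^{-1}(e^{-1/K})$. If $K\ge\max\{K_1,\Delta+1\}$, then in every $(\Delta,K)$-network the best complete allocation has an expected rate per user at least that of $Q$ minus $\varepsilon\sigma_K$. For Rayleigh fading, with rates $\ln(1+P|h|^2)$ and any $P>0$, we have $\sigma_K\le1/\ln K$.

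*Proof:* See Appendix C. ∎

### B. Completing the Allocation

An *insertion* serves an unserved user $n$ in one of two ways:

1. User $n$ takes a channel $k\in\mathcal K_n$ that none of its neighbors holds.
2. User $n$ takes a channel $k\in\mathcal K_n$ held by exactly one neighbor $m$, and $m$ moves to a channel $l\in\mathcal K_m\setminus\{k\}$ that no neighbor of $m$ holds.

Both produce an allocation in which all previously served users remain served. Given two arrays $Y$ and $Y'$, the *charge* of an insertion is $Y_{n,k}$ in the first case and $Y_{n,k}+Y'_{m,l}$ in the second.

**Lemma V.5 (Repair Pass).** Let $\Delta\le K-1$, and fix an allocation with $U$ unserved users. Let all the $Y_{n,k}$ and $Y'_{n,k}$ be independent and exponential with mean $K$. There is a sequence of insertions, depending on $Y$ and $Y'$, whose expected total charge is at most $\sqrt{NU}$, and after which the expected number of unserved users is at most $(1-2^{-14})U$.

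*Proof:* See Appendix B. ∎

*Proof of Theorem V.1:* We use parameters $L\ge1$, $0<\eta\le1$ and $\theta\ge1$, to be chosen at the end in terms of $\varepsilon$ alone.

*Step 1: Making the costs nonnegative.* Admissibility gives $g(x)\ge\ln x$ for $x\le1$, and $g(x)\le x$ for all $x$. For $x>1$, concavity gives $(x-1)g'(x)\le g(x)$ and $g'(x)\le1$. Hence $xg'(x)\le1+\max\{g(x),0\}$ for all $x$. By concavity again, the nondecreasing function $\hat g=\max\{g,-L\}+L$ satisfies

$$
0\le\hat g(x)\le L+x,\qquad\hat g((1+\eta)x)\le\hat g(x)+\eta\,(1+\hat g(x)).\tag{8}
$$

Moreover, $0\le\hat g(x)-L-g(x)\le\max\{0,-L-\ln x\}$. Each $X_{n,k}$ has density at most $1/K$. The expected sum of this difference over all $K$ channels of a user is therefore at most $\int_0^{e^{-L}}(-L-\ln x)\,dx=e^{-L}$. With $\hat c=c_{\hat g}(Q)$, it follows that

$$
c_g(G)-c_g(Q)\le c_{\hat g}(G)-\hat c+e^{-L}.\tag{9}
$$

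We also have $\hat c\le L+2$. To see this, enlarge $Q$ to $K$ users and take the assignment that minimizes $\sum_nX_{n,a_n}$. By Theorem V.2 and symmetry, each user has $\mathbb EX_{n,a_n}\le\pi^2/6<2$, and (8) applies.

*Step 2: Splitting the randomness.* Put $\gamma=(1-2^{-14})^{1/4}$ and

$$
\lambda_s=\frac{\eta(1-\gamma)\gamma^s}{2(1+\eta)},\qquad s=0,1,2,\dots
$$

Let $\bar X$ and $Y^{(s)},Y'^{(s)}$ for $s\ge0$ be independent arrays of independent exponential variables with mean $K$. Since $\frac1{1+\eta}+2\sum_s\lambda_s=1$, we may realize the costs through

$$
X_{n,k}=\inf\Big\{(1+\eta)\bar X_{n,k},\ \ Y^{(s)}_{n,k}/\lambda_s,\ \ Y'^{(s)}_{n,k}/\lambda_s\ :\ s\ge0\Big\}.\tag{10}
$$

*Step 3: Running the auction.* Consider the exchangeable values

$$
v_{n,k}=\max\{0,\,1-\hat g(\bar X_{n,k})/\theta\}.
$$

The cheapest complete allocation in $Q$ shows that $w(Q)\ge1-\hat c/\theta$. Apply Theorem IV.1 with accuracy $\eta/(5\theta)$. For $K$ large in terms of $\eta$ and $\theta$, it gives an allocation $\mathbf a$ in $G$, independent of the arrays $Y^{(s)}$ and $Y'^{(s)}$, with

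$$
\frac1N\mathbb EW(\mathbf a)\ge1-\frac{\hat c+\eta}\theta .
$$

Withdraw the channels of the served users whose value is zero, and let $U_0$ be the resulting number of unserved users. Then

$$
\mathbb E\Big[\sum_{n\text{ served}}\hat g(\bar X_{n,a_n})+\theta U_0\Big]=\theta\,\mathbb E[N-W(\mathbf a)]\le N(\hat c+\eta)\le N(L+3).\tag{11}
$$

In particular, $\mathbb EU_0\le\delta N$, where $\delta=(L+3)/\theta$.

*Step 4: Repairing.* For $s=0,1,2,\dots$, apply Lemma V.5 to the current allocation with the arrays $Y^{(s)}$ and $Y'^{(s)}$. Let $U_s$ be the number of unserved users before pass $s$. Then $\mathbb EU_s\le\gamma^{4s}\delta N$, so the allocation is almost surely complete after finitely many passes. By Jensen's inequality, the expected charge of pass $s$ is at most $\gamma^{2s}\sqrt\delta\,N$.

Call a user *touched* if it took part in some insertion. There are at most $2U_0$ touched users. By (10), the expected sum of $X$ over their final channels is at most

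$$
\sum_{s\ge0}\frac{\gamma^{2s}\sqrt\delta\,N}{\lambda_s}\le\frac{4\sqrt\delta\,N}{\eta(1-\gamma)^2}.
$$

By (8), their expected total cost exceeds this bound by at most $2L\delta N$.

The untouched users keep their channels from Step 3. By (8), (10) and (11), their expected total cost is at most

$$
N\big(\hat c+\eta+\eta(1+L+3)\big)=N\big(\hat c+\eta(L+5)\big).
$$

Combining these estimates with (9),

$$
c_g(G)-c_g(Q)\le e^{-L}+\eta(L+5)+2L\delta+\frac{4\sqrt\delta}{\eta(1-\gamma)^2}.
$$

Choose $L$ large, then $\eta$ small, and then $\theta$ large, so that each of the four terms is at most $\varepsilon/4$. ∎

## VI. Conclusion

Among all conflict graphs of a given maximum degree, the clique is asymptotically the worst for allocating channels with random qualities. The constant $\pi^2/6$ of the random assignment problem is therefore also the optimal constant for coloring an arbitrary graph from lists of size $\Delta+1$. When users may remain unserved, the comparison holds for every bounded exchangeable law and is attained in a bounded number of local bidding rounds.

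Our bounds are asymptotic in $K$, and we have not optimized the thresholds $K_0$ and $K_1$, which are very large. We do not know whether the clique is exactly the worst case for every finite $\Delta$. The proof also uses exchangeability, so it does not cover correlations between neighboring frequencies.

## Appendix A: Proof of Lemma III.4

The sorted values and their perturbations are independent of the rankings. It therefore suffices to couple the unmarked trees so that they agree and the nodes of the bidding tree are distinct users. On that event the marks can be taken equal.

Put $S=K^{1/3}$. Since $K\ge2M\ge8$, we have $K-S\ge K/2\ge M$. A node of $\mathcal T$ has at most $M\cdot\Delta M/K\le M^2/\varepsilon$ children in expectation. The expected number of open slots in $\mathcal T$ is thus at most

$$
\Lambda=M\sum_{i=0}^T(M^2/\varepsilon)^i .
$$

We grow the two trees together, processing the open slots of depth less than $T$ in breadth-first order. When a user is discovered, we reveal its $M$ best channels in order. We stop and declare failure as soon as one of the following occurs:

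- The ideal tree has more than $S$ open slots.
- The two trees disagree.
- Two open slots of the bidding tree have the same channel.

The first event has probability at most $\Lambda/S$. Until it occurs, at most $S$ slots are processed and at most $S$ users are discovered, since every node has an open slot.

Suppose that there has been no failure, and that we process the open slot of user $m$ with channel $k$. A node of depth less than $T$ is a real user or a virtual user of generation less than $T$. So exactly $\Delta$ neighbors $m'$ of $m$ have $k$ in their lists. For each of them, we couple the indicator of $k\in\mathcal M_{m'}$ with one of the $\Delta$ independent Bernoulli$(M/K)$ variables that generate the children of this slot in $\mathcal T$.

*Discovered neighbors.* If $m'$ was discovered before this slot, each channel in $\mathcal M_{m'}$ belongs either to an open slot of $m'$ or to the slot through which $m'$ was discovered. All of these are open slots different from the present one, so $k\notin\mathcal M_{m'}$. In particular, no user appears twice. These neighbors cause a disagreement with probability at most $SM/K$.

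*Undiscovered neighbors.* All that is known about such a user is that $d$ specified channels of its list are not among its $M$ best. These are channels of previously processed slots, so $d\le S-1$ and $k$ is not among them. Given the history, the ordered sets $\mathcal M_{m'}$ of undiscovered users are independent and uniform subject to these exclusions. The indicators are therefore independent, with probabilities

$$
\frac M{K-d}\in\left[\frac MK,\ \frac MK+\frac{2MS}{K^2}\right].
$$

These neighbors cause a disagreement with probability at most $2\Delta MS/K^2$.

*New users.* Given $k\in\mathcal M_{m'}$, the rank of $k$ is uniform, as in $\mathcal T$. The other $M-1$ channels of $m'$ are a uniform sample from $K-d-1\ge K/2$ channels. Revealing the new users one at a time, each repeats the channel of an existing open slot with probability at most $2MS/K$.

The total probability of failure is at most

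$$
\frac\Lambda S+S\left(\frac{SM}K+\frac{2\Delta MS}{K^2}\right)+S\cdot\frac{2MS}K\le\left(\Lambda+\Big(3+\frac2\varepsilon\Big)M\right)K^{-1/3}.\qquad∎
$$

## Appendix B: Proof of Lemma V.5

Fix an order on the set $\mathcal U$ of initially unserved users. Each of them gets one turn. For any user $m$, let $d_m\le K-1$ be its number of neighbors in $\mathcal U$. For a neighbor $n\in\mathcal U$ of $m$, let $j(m,n)$ be the number of neighbors of $m$ in $\mathcal U$ that do not precede $n$. For fixed $m$, these numbers are $1,\dots,d_m$, each taken once.

*The procedure.* At the turn of $n$, a channel of $\mathcal K_n$ is *free* if no neighbor of $n$ holds it, and *single* if exactly one does. At most $\Delta/2$ channels are held by two or more neighbors, so more than $K/2$ channels are free or single.

Let $k$ be single with holder $m$, and put $j=j(m,n)$. At this moment $m$ has at least $j$ unserved neighbors, so its neighbors hold at most $K-1-j$ channels. Hence at least $j$ channels of $\mathcal K_m\setminus\{k\}$ are held by no neighbor of $m$. Select exactly $j$ of them by a fixed rule, and call this set $\mathcal F$. Put

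$$
\tau_j=\frac1{16}\sqrt{K/j}.
$$

User $n$ tests its channels as follows.

- A free channel $k$ *succeeds* if $Y_{n,k}\le2^{-8}$.
- Let $k$ be a single channel whose holder $m$ has not been called earlier in the pass. User $n$ *calls* $m$ if $Y_{n,k}\le\tau_j$. The channel *succeeds* if, in addition, $Y'_{m,l}\le\tau_j$ for some $l\in\mathcal F$.

No other channel is tested. If some channels succeed, one of the corresponding insertions is performed.

*Probability of success.* The row $Y_{n,\cdot}$ is inspected only at the turn of $n$, and the row $Y'_{m,\cdot}$ only at the single call to $m$. Distinct single channels have distinct holders. Given the history before the turn of $n$, the tested channels therefore succeed independently.

A free channel succeeds with probability $1-e^{-2^{-8}/K}$. A tested single channel succeeds with probability

$$
\left(1-e^{-1/(16\sqrt{Kj})}\right)\left(1-e^{-\sqrt{j/K}/16}\right).
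$$

Since $x/2\le1-e^{-x}\le x$ on $[0,1]$, both probabilities lie in the interval

$$
\left[2^{-10}/K,\ 2^{-8}/K\right].\tag{12}
$$

*Progress.* A user $m$ holds at most one channel at each turn. The probability that it is ever called is thus at most

$$
\sum_{j=1}^{d_m}\frac1{16\sqrt{Kj}}\le\frac18 .
$$

By Markov's inequality, with probability at least $1/2$, at most $K/4$ neighbors of $n$ are called before its turn. In that case $n$ tests at least $K/4$ channels. By (12), it is served with probability at least

$$
\frac12\left(1-e^{-2^{-12}}\right)\ge2^{-14}.
$$

*Charge.* Insertions on free channels have total charge at most $2^{-8}U$. For adjacent $n\in\mathcal U$ and $m$, the insertion in which $n$ displaces $m$ has probability at most $2^{-8}/K$ and charge at most $2\tau_{j(m,n)}$. The expected total charge of all such insertions is at most

$$
\sum_m\sum_{j=1}^{d_m}\frac{2^{-11}}{\sqrt{Kj}}\le2^{-10}\sum_m\sqrt{\frac{d_m}K}\overset{(a)}{\le}2^{-10}\sqrt{\frac NK\sum_md_m}\overset{(b)}{\le}2^{-10}\sqrt{NU},
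$$

where (a) is the Cauchy–Schwarz inequality and (b) follows from $\sum_md_m\le\Delta U$. Since $U\le\sqrt{NU}$, the expected total charge is at most $\sqrt{NU}$. ∎

## Appendix C: Log-Concave Rate Distributions

*Proof of Corollary V.4:* If $f$ is log-concave, then so are $F$ and $1-F$ [21]. On the interior of the support, $F/f$ is therefore nondecreasing and $(1-F)/f$ is nonincreasing.

Define the decreasing function $\varphi(x)=F^{-1}(e^{-x/K})$. The variables $\varphi(X_{n,k})$ are i.i.d. with distribution $F$, and

$$
-\varphi'(x)=\frac1K\cdot\frac Ff(\varphi(x))=\frac1{K(e^{x/K}-1)}\cdot\frac{1-F}f(\varphi(x)).
$$

The first expression is nonincreasing in $x$, so $\varphi$ is convex. For $x\le1$ we have $\varphi(x)\ge\varphi(1)$, so the second expression is at most $\sigma_K/x$. Hence $g=(\varphi(1)-\varphi)/\sigma_K$ is admissible, and Theorem V.1 gives the comparison.

For Rayleigh fading, $|h|^2$ is exponential with unit mean. The rate then has the log-concave density

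$$
f(r)=P^{-1}\exp\big(r-(e^r-1)/P\big),\qquad r>0,
$$

and $(1-F(r))/f(r)=Pe^{-r}$. At $r=\varphi(1)$ we have $1-F(r)\le1/K$, so $e^r\ge1+P\ln K$. Thus $\sigma_K\le1/\ln K$. ∎
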